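\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ha}{{\mathbb H}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}

\title{Sharp uniform bounds for norms of theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a primitive positive quadratic form in $m$ variables with level $N$ and determinant $D$. We show that the squared Petersson norm of the cuspidal part of its theta series is $O(N^{1+\eps}D^{-1/2})$ for $m=3$ and $O(N^{m/2+\eps}\gcd(N^m,D^2)^{-1/2})$ for $m\ge4$. Up to $N^\eps$, the first bound is attained by every ternary form, and the second is best possible for every level and determinant.
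\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic forms and theta series}
Let $m\ge3$, and let $Q$ be a positive definite, symmetric, integral $m\times m$ matrix with even diagonal. We assume throughout that $q(x)=\frac12x^TQx$ is primitive. Put $D=\det Q$. The level $N$ is the least positive integer for which $NQ^{-1}$ is integral with even diagonal. The representation numbers $r(Q,n)=\#\{x\in\Z^m \mid q(x)=n\}$ are the Fourier coefficients of a modular form $\theta(Q,z)$ of weight $m/2$ for $\Gamma_0(N)$. Its average over the genus is an Eisenstein series $\theta(\gen Q,z)$, whose coefficients $r(\gen Q,n)$ are products of local densities. If $Q'$ lies in the genus of $Q$, then
\[
f(z)=\theta(Q,z)-\theta(\gen Q,z),\qquad g(z)=\theta(Q,z)-\theta(Q',z)
\]
are cusp forms. To compare $r(Q,n)$ with $r(\gen Q,n)$ uniformly in $Q$, one needs to know the size of
\[
\langle f,f\rangle=\int_{\Gamma_0(N)\backslash\Ha}|f(z)|^2y^{m/2-2}\,dx\,dy .
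\]
For instance, if $m\ge4$, the Petersson formula gives
\begin{equation}\label{eq:petersson}
r(Q,n)-r(\gen Q,n)\ll\langle f,f\rangle^{1/2}\,n^{\frac m4-\frac12}\Big(1+\frac{n^{1/4}(n,N)^{1/4}}{N^{1/2}}\Big)(nN)^\eps,
\end{equation}
see \cite[\S1.1 and \S4]{Wa}.

\subsection{Bounds for norms of theta series}
In this article we determine the optimal bound for $\langle f,f\rangle$ in terms of $N$ and $D$, up to a factor $N^\eps$.

After work of Fomenko \cite{Fo}, Schulze-Pillot \cite{SP}, Blomer \cite{Bl} and Rouse \cite{Ro}, the strongest general estimate known to us is due to Waibel \cite[Theorem 1]{Wa}:
\begin{equation}\label{eq:waibel}
\langle f,f\rangle\ll N^\eps\cdot
\begin{cases}
ND^{-1/3}&\text{if }m=3,\\
N^2/F(Q,2)+ND^{-1/4}&\text{if }m=4,\\
N^{m/2}/F(Q,\frac{m-1}2-\frac1m)&\text{if }m\ge5.
\end{cases}
\end{equation}
Here $F(Q,s)\asymp\prod_p\prod_{j\ge1}p^{\min(s,r_{p,j})}$, where $r_{p,j}$ is the number of elementary divisors of $Q$ divisible by $p^j$. For diagonal forms with largest entries $a_{m-1},a_m$ he obtains the bound $N^\eps(N^{m/2}/F(Q,\frac m2)+N/\sqrt{a_{m-1}a_m})$. Rouse and Thompson \cite{RT} treat quaternary forms of prime determinant $p$ and prove, with explicit constants, that $\langle f,f\rangle\ll p/\min q^*+p^{3/4+\eps}$, where $q^*$ has matrix $pQ^{-1}$. For theta functions of Eichler orders of squarefree level, essentially sharp $L^2$-bounds underlie the work of Khayutin, Nelson and Steiner \cite{KNS} on the sup-norm problem. Their counting uses the multiplication in the quaternion algebra.

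We write $w\parallel N$ if $w\mid N$ and $(w,N/w)=1$. Let $D_w$ be the largest divisor of $D$ composed of primes dividing $w$, and put
\[
B(N,D)=\max_{w\parallel N}\frac{w^{m/2}}{D_w}=\frac{N^{m/2}}{(N^m,D^2)^{1/2}} .
\]

\begin{thm}\label{thm:main}
For every primitive positive form of level $N$ and determinant $D$ we have
\[
\langle f,f\rangle\ll
\begin{cases}
N^{1+\eps}D^{-1/2}&\text{if }m=3,\\
N^{\eps}B(N,D)&\text{if }m\ge4.
\end{cases}
\]
The same estimates hold for $\langle g,g\rangle$.
\end{thm}

Since $F(Q,s)\ll(N^m,D^2)^{1/2}$ for $s\le m/2$, this contains both \eqref{eq:waibel} and the bound for diagonal forms. If $m\ge4$ and $N^m\mid D^2$, it says that $\langle f,f\rangle\ll N^\eps$. For comparison, when $N=p$ and $D=p^{m/2}$, the estimate \eqref{eq:waibel} gives $p^{1/2+\eps}$ for $m=4$ and $p^{1/2+1/m+\eps}$ for larger even $m$.

Theorem \ref{thm:main} cannot be improved. For $w\parallel N$ let $q_w$ be the form $wq$ on the lattice $\Z^m+(N/w)Q^{-1}\Z^m$. It is integral, and we denote its least positive value by $\min q_w$. Put
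\[
S(Q)=\max_{w\parallel N}\frac{w^{m/2}}{D_w}(\min q_w)^{1-m/2}.
\]

\begin{thm}\label{thm:lower}
For every $Q$ we have
\[
\langle f,f\rangle+N^\eps\gg S(Q)+ND^{-1/2}.
\]
Moreover, for any positive integers $1=a_1\mid a_2\mid\dots\mid a_m$ there is a primitive diagonal form such that $Q$ has elementary divisors $2a_1,\dots,2a_m$ and $S(Q)\asymp B(N,D)$.
\end{thm}

The term $w=N$ of $S(Q)$ is Waibel's lower bound \cite[Theorem 3]{Wa}. The two theorems show that
\[
1+\langle f,f\rangle=N^{1+o(1)}D^{-1/2}
\]
for every ternary form. For $m\ge4$ they show that Theorem \ref{thm:main} is sharp for every system of elementary divisors, up to a bounded power of $2$.

For $m\ge4$ the norm varies within a genus. In many cases we can determine its order for each individual form.

\begin{thm}\label{thm:sqfree}
Let $N$ be squarefree, and let $E$ be the product of the primes dividing $D$ exactly once. Then $\langle f,f\rangle\ll N^\eps(S(Q)+E^{1/2})$. If in addition $D$ is cubefree or squarefull, and in particular if $N$ is prime, then
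\[
1+\langle f,f\rangle=N^{o(1)}\big(1+S(Q)+ND^{-1/2}\big).
\]
\end{thm}

Thus the exponent $3/4$ of Rouse and Thompson can be replaced by $1/2$, and the resulting bound is the true order for every form of prime determinant. We do not know whether the last formula holds for all $N$ and $D$, and we do not make the implied constants explicit.

As in \cite{Wa}, we start from the Fourier expansions at all cusps. This leads to counting pairs of lattice vectors $x,x'$ of equal length, or equivalently orthogonal pairs $x+x'$, $x-x'$. In \cite{Wa} the count is reduced to a pointwise bound for representation numbers. We count the pairs directly, and the main estimate is Lemma \ref{lem:rational}. A vector with unusually many short orthogonal vectors generates a cyclic extension of the dual lattice with unusually many short vectors. The idea of counting such lattices through a shortest vector of the lattice or of its dual comes from Konyagin's work on character sums \cite{Ko}; see also \cite{Ke,AS}. We combine it with a deformation of the metric, which handles lattices of any shape, and an induction over the divisors of the level. A convexity argument then deals with the neighbourhoods of the cusps.

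\subsection{Applications}
Inserting Theorem \ref{thm:main} into \eqref{eq:petersson} improves the error term for the representation numbers.

\begin{kor}
For $m\ge4$ and $n\ge1$ we have
\[
r(Q,n)-r(\gen Q,n)\ll \frac{N^{m/4}}{(N^m,D^2)^{1/4}}\,n^{\frac m4-\frac12}\Big(1+\frac{n^{1/4}(n,N)^{1/4}}{N^{1/2}}\Big)(nN)^\eps .
\]
In particular, the error is $O(n^{m/4-1/2}N^\eps)$ if $N^m\mid D^2$ and $n\,(n,N)\le N^2$.
\end{kor}

\textit{Notation and conventions.}
Implied constants may depend on $m$, on $\eps$, and on the fixed parameters $\delta,\sigma$ below. The value of $\eps>0$ may change from line to line. We write $\tau$ for the divisor function, $v_p$ for the $p$-adic valuation, $x_+=\max(x,0)$ and $\ee(z)=\exp(2\pi iz)$.

\section{Siegel's theory and geometry of numbers}

In $\theta(\gen Q,z)$ each class of the genus is weighted by the reciprocal of the order of its automorphism group, and the weights are normalised to have sum $1$. Hence $f$ is a convex combination of the forms $g$. From Siegel's formula we only need the following consequence \cite[\S1.2 and \S2]{Wa}, valid for all primitive forms with $m\ge3$:
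\begin{equation}\label{eq:genus}
r(\gen Q,n)\ll n^{m/2-1}(n,N)^{1/2}D^{-1/2}(nN)^\eps .
\end{equation}

Let $V$ be a Euclidean space of dimension $m$ with inner product $x\cdot y$. Unless stated otherwise, lattices have full rank. For a lattice $\Lambda$ we write $\Lambda^*$ for its dual, $\vol\Lambda$ for its covolume and $\lambda_i(\Lambda)$ for its successive minima. A vector is \emph{short} if its length is at most $1$. Let $\rho(\Lambda)$ be the number of short vectors of $\Lambda$, including $0$, and let $U(\Lambda)$ be their span. Up to Lemma \ref{lem:CS} the dimension is arbitrary. We use the following facts freely.

\begin{lemma}\label{lem:gon}
\textup{(a)} We have $\#\{x\in\Lambda \mid |x|\le r\}\asymp\prod_i\max(1,r/\lambda_i(\Lambda))$. In particular, multiplying $r$ by $s\ge1$ multiplies this number by $O(s^m)$. Moreover $\rho(\Lambda)\gg1/\vol\Lambda'$ for every sublattice $\Lambda'$ of any rank, and $\rho(\Lambda)\asymp1/\vol(\Lambda\cap U(\Lambda))$.

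\textup{(b)} We have $\lambda_i(\Lambda)\lambda_{m+1-i}(\Lambda^*)\asymp1$ and $\rho(\Lambda^*)\asymp\rho(\Lambda)\vol\Lambda$.

\textup{(c)} For commensurable lattices, $\rho(\Lambda_1)\rho(\Lambda_2)\ll\rho(\Lambda_1+\Lambda_2)\rho(\Lambda_1\cap\Lambda_2)$.

\textup{(d)} Let $W$ be spanned by vectors of $\Lambda$ of length at most $r$, and let $\bar\Lambda$ be the projection of $\Lambda$ to $W^\perp$. Every short vector of $\bar\Lambda$ lifts to a vector of $\Lambda$ of length at most $1+mr$. If $r\ll1$, then $\rho(\Lambda)\asymp\rho(\Lambda\cap W)\rho(\bar\Lambda)$.
\end{lemma}

\begin{proof}
Parts (a) and (b) are standard consequences of Minkowski's second theorem, reduction theory and Mahler's transference theorem, see \cite[Chapter VIII]{Ca}. For (c), count the fibres of $(x_1,x_2)\mapsto x_1+x_2$. For (d), reduce a lift modulo the given vectors, and count the fibres of the projection.
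\end{proof}

\begin{lemma}\label{lem:sieve}
Let $\Lambda/L$ be cyclic of order at most $X$ and generated by the short vectors of $\Lambda$. Then $\Lambda$ contains $\gg X^{-\eps}\rho(\Lambda)$ vectors of length $O(X^\eps)$, each of which generates $\Lambda/L$. Consequently, for fixed $L\subset M$, the sum of $\rho(\Lambda)$ over all such $\Lambda\subset M$ is $O(X^\eps\rho(M))$.
\end{lemma}

\begin{proof}
Let $x,y$ lie in a cyclic group of order $n\le X$. Then $x+ky$ generates $\langle x,y\rangle$ provided that $k$ avoids at most one residue class modulo each $p\mid n$. By inclusion--exclusion there is such a $k$ with $0\le k\ll X^\eps$. The group generated by the short vectors has a basis of vectors of length $O(1)$. Applying the observation repeatedly gives a generator $u$ of $\Lambda/L$ of length $O(X^\eps)$. Applying it once more attaches to every short $x$ a generator $x+ku$, and this map is $O(X^\eps)$-to-one. The last assertion follows because a generator determines $\Lambda$.
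\end{proof}

\section{Counting orthogonal pairs}

We first show that few lattices in a pencil can have many short vectors, provided that they do not share these vectors. The trivial bound in the next lemma is $A\rho(M)/t$.

\begin{lemma}\label{lem:disjoint}
Let $nM\subset L\subset M$. Let $(\Gamma_i)_{i\in I}$ be a finite family of lattices between $L$ and $M$, with repetitions allowed, such that $\Gamma_i/L$ and $M/\Gamma_i$ are cyclic and $\rho(\Gamma_i)\ge t>1$. Suppose that no nonzero short vector of $M$ lies in more than $A$ of the spaces $U_i=U(\Gamma_i)$. Then
\[
\#I\ll n^\eps A\big(1+\rho(M)t^{-2}\big).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ the family is empty. The hypotheses are preserved if all lattices are intersected with a rational subspace containing every $U_i$.

We begin with some reductions. Since $\#I\le A\rho(M)$, we may assume that $t$ is large. At most $A$ indices have $U_i=V$, and we discard them. The others satisfy $\lambda_1(\Gamma_i^*)\ll1$. Multiplying the norm of $V$ by a large constant only decreases $t$ by a constant factor, so we may assume that $\lambda_1(\Gamma_i^*)<1$ for all $i$. By induction we may assume that $U(M)=V$, so that $\rho(M)\asymp1/\vol M$. At the cost of a factor $\tau(n)$ we fix $k=[M:\Gamma_i]$ and replace $L$ by $L+kM$. Then $[M:L]\le k^2$. We may assume that $\rho(L)=1$, because otherwise $\#I\le A$.

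Let $\mu_1\le\dots\le\mu_m$ be the successive minima of $L^*$. Choose independent vectors attaining them, let $F_j$ be the span of the first $j$, and let $\pi_j$ be the orthogonal projection onto $F_j$. We divide the indices into two cases.

\emph{Case 1: $\dim\pi_j(U_i)\le j/2$ for some $j\ge1$.}
Fix $j$. For $s\ge1$ consider the norm $|x|_s^2=|x|^2+(s^2-1)|\pi_jx|^2$, with counting function $\rho_s$. The covolume of $M$ is multiplied by $s^j$, and that of $\Gamma_i\cap U_i$ by at most $s^{j/2}$. Hence $\rho_s(\Gamma_i)\ge c_0ts^{-j/2}$ for a constant $c_0>0$. Let $s_0\ge1$ be the largest $s$ for which the $s$-short vectors of $M$ span $V$. Then $\rho_s(M)\ll s^{-j}\rho(M)$ for $1\le s\le2s_0$. Take
\[
s=\min\big(2s_0,(c_0t/2)^{2/j}\big).
\]
Every $\Gamma_i$ still contains a nonzero $s$-short vector. If $s=(c_0t/2)^{2/j}$, the number of indices is at most $A\rho_s(M)\ll A\rho(M)t^{-2}$. If $s=2s_0$, the $s$-short vectors of $M$ lie in a proper subspace. The induction hypothesis, with $c_0ts^{-j/2}$ in place of $t$, then gives the required bound.

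\emph{Case 2: $\dim(U_i^\perp\cap F_j)<j/2$ for all $j\ge1$.}
Let $\nu_1\le\dots\le\nu_h$ be the successive minima of $\Gamma_i^*$ which are less than $1$. Then $h\ge1$. The corresponding vectors lie in $U_i^\perp$, since their inner products with short vectors of $\Gamma_i$ are integers of absolute value less than $1$. Hence $2h<m$. Moreover $\nu_l\ge\mu_{2l}$, for otherwise $l$ independent vectors would lie in $U_i^\perp\cap F_{2l-1}$. Therefore the number of vectors of $L^*$ of length at most $\nu_1$ is
\[
\ll\rho(L^*)\prod_{j=1}^m\min\big(1,\max(\nu_1,\mu_j)\big)
\le\rho(L^*)(\nu_1\cdots\nu_h)^2\asymp\frac{\rho(L^*)}{\rho(\Gamma_i^*)^2}.
\]
Now $\rho(L^*)\ll k^2\vol M$ and $\rho(\Gamma_i^*)\gg tk\vol M$, so this is $O(\rho(M)t^{-2})$. Choose a shortest nonzero vector $z_i\in\Gamma_i^*$ for each $i$. By considering the longest of them, we see that the $z_i$ take $O(\rho(M)t^{-2})$ values.

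Put $M_i=\{x\in M\mid x\cdot z_i\in\Z\}$ and $H_i=U(M_i)$. Then $U_i\subset H_i\subset z_i^\perp$, and $M\cap H_i$ has the same short vectors as $M_i$. By induction, each subspace $H$ occurs as $H_i$ for
\[
\ll n^\eps A\big(1+\rho(M\cap H)t^{-2}\big)
\]
indices. Only $O(\rho(M)t^{-2})$ subspaces occur, so it remains to show that $\sum_H\rho(M\cap H)\ll n^\eps\rho(M)$. Fix $d=[M:M_i]$, a divisor of $k$. As $M/\Gamma_i$ is cyclic, we have $M_i=\Gamma_i+dM$, which is cyclic over $L+dM$. Let $\Lambda_i$ be generated by $L+dM$ and the short vectors of $M_i$. Then $H_i=U(\Lambda_i)$ and $\rho(M\cap H_i)=\rho(\Lambda_i)$. Lemma \ref{lem:sieve} completes the proof.
\end{proof}

Next we allow the lattices to share short vectors. Put $R=(m+1)^m$. We call $\Gamma\subset M$ \emph{saturated} if it contains every vector of $M$ in the span of $\{x\in\Gamma\mid |x|\le R\}$.

\begin{lemma}\label{lem:pencil}
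Let $0<\delta<1/2$ and $\eta=\delta^m/2$. Let $nM\subset L\subset M$ with $n,\rho(M)\le X$. Let $\cF$ be a set of saturated lattices $\Gamma\subset M$ of equal covolume, such that $M/\Gamma$ is cyclic and $\Gamma=L+\Z u$ for a short vector $u$. Let $\cF_e$ be the set of lattices $\Lambda\supset L$ of index $e$ in some member of $\cF$. Then
\[
\sum_{\Gamma\in\cF}\rho(\Gamma)^2\ll X^\delta\max_{\Gamma\in\cF}\rho(\Gamma)^2
+\sum_{\substack{e\mid n\\ e\ge X^\eta}}e^{3\delta}\sum_{\Lambda\in\cF_e}\rho(\Lambda)\rho(M\cap e^{-1}\Lambda).
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Split $\cF$ into $O(\log X)$ sets $\cG$ on which $t\le\rho(\Gamma)<2t$, with $t$ a power of $2$. The sets with $\#\cG<X^\delta$ are covered by the first term. Consider one of the others.

Put $A_j=X^{\delta^{j+1}}$ and $R_j=(m+1)^j$. Call a lattice $\Lambda\supset L$ \emph{$j$-popular} if it lies in at least $A_j$ members of $\cG$ and contains $j$ independent vectors of length at most $R_j$. Then $L$ is $0$-popular. To each $\Gamma\in\cG$ we assign a pair $(j,\Lambda)$, where $j$ is maximal such that $\Gamma$ contains a $j$-popular lattice, and $\Lambda$ is a maximal $j$-popular sublattice of $\Gamma$.

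Fix a pair $(j,\Lambda)$ which occurs. Put $e=[\Gamma:\Lambda]$ and $M'=M\cap e^{-1}\Lambda$. Let $W$ be spanned by $j$ independent vectors of $\Lambda$ of length at most $R_j$. By saturation, every member containing $\Lambda$ contains $M\cap W$. Hence $M\cap W\subset\Lambda$ by maximality. The short generator of $\Gamma$ does not lie in $W$, since otherwise $\Lambda=\Gamma$ would lie in only one member. In particular $j<m$. The group $M'/\Lambda$ has two generators and is killed by $e$, so it has at most $e^2$ cyclic subgroups. Thus $e^2\ge A_j$, which gives
\begin{equation}\label{eq:elarge}
e\ge X^\eta,\qquad A_{j+1}\le e^{2\delta}.
\end{equation}

Let a bar denote projection to $W^\perp$. If $\Gamma$ is assigned to $(j,\Lambda)$, then $\rho(\bar\Gamma)>1$ and $\rho(\bar\Gamma)\asymp t/\rho(M\cap W)$. Let $\bar x\neq0$ be a short vector of $\bar M'$, and lift it to $x\in M'$ with $|x|\le R_{j+1}$. If $\bar x\in U(\bar\Gamma)$, then $x$ lies in the span of the vectors of $\Gamma$ of length at most $R_{j+1}\le R$, so $x\in\Gamma$. By the maximality of $j$, the lattice $\Lambda+\Z x$ is then not $(j+1)$-popular. Hence $\bar x$ lies in fewer than $A_{j+1}$ of these spaces $U(\bar\Gamma)$. By Lemma \ref{lem:disjoint} and Lemma \ref{lem:gon}(d), the number of $\Gamma$ assigned to $(j,\Lambda)$ is
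\[
\ll X^\eps A_{j+1}\big(1+\rho(\Lambda)\rho(M')t^{-2}\big).
\]
There are at most $\tau(n)\#\cG/A_j$ lattices which are $j$-popular. If $\eps$ is small in terms of $\delta$, the terms $1$ therefore contribute at most $\#\cG/2$ in total and can be absorbed. We multiply by $t^2$, use \eqref{eq:elarge} and sum over $t$.
\end{proof}

We turn to orthogonal pairs. Put
\[
\rho^*(\Lambda)=\#\{v\in\Lambda^*\mid |v|<1/R\}\asymp\rho(\Lambda)\vol\Lambda .
\]
For commensurable lattices $L,M$ define
\[
P_e(L,M)=\sum_{u\in M,\ |u|\le1}\rho^*(L+\Z eu).
\]
This is the number of pairs $(u,v)\in M\times L^*$ with $|u|\le1$, $|v|<1/R$ and $e\,u\cdot v\in\Z$. The pairs counted by $P=P_1$ are exactly the orthogonal ones. When one variable is fixed, the other runs over the points of a lattice in a ball. So multiplying either radius by $s\ge1$ multiplies $P_e$ by $O(s^m)$.

The next lemma says that an excess of orthogonal pairs comes either from a single pair of orthogonal subspaces or from a congruence to a smaller modulus.

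\begin{lemma}\label{lem:dichotomy}
For $0<\sigma<1$ there is an $\eta>0$ with the following property. If $nM\subset L\subset M$ and $n,\rho(M)\le X$, then
\[
P(L,M)\ll X^\sigma\max_{L\subset\Lambda\subset M}\rho(\Lambda)\rho^*(\Lambda)+\max_{e\mid n,\ e\ge X^\eta}e^{\sigma-1}P_e(L,M),
\]
where an empty maximum is $0$.
\end{lemma}

\begin{proof}
Put $\delta=\sigma^2/(6m)$, $\eta=\delta^m/2$ and $\kappa=\sigma\eta/(4m)$. Choose $L_1$ between $L$ and $M$ such that $P(L_1,M)[L_1:L]^\kappa$ is maximal. Then
\begin{equation}\label{eq:L1}
P(L,M)\le X^{\sigma\eta/4}P(L_1,M),\qquad P(L_2,M)\le[L_2:L_1]^{-\kappa}P(L_1,M)
\end{equation}
for all $L_1\subset L_2\subset M$. Among the pairs $(u,v)$ counted by $P(L_1,M)$ we keep a proportion at least $1/\tau(n)$ in which $u$ has a fixed order $k$ modulo $L_1$. There are at most $k^m$ lattices $L_1+\Z u$ with such $u$. If $k\le X^{\sigma/(2m)}$, the first term of the lemma therefore suffices. Assume from now on that $k>X^{\sigma/(2m)}$.

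Choose a short $u_0\in M$ of order $k$ such that $\Gamma_0=L_1+\Z u_0$ maximises $\rho^*(\Gamma_0)$. Losing another factor $\tau(n)$, we keep only the pairs for which
\[
L_2=\{x\in\Gamma_0\mid x\cdot v\in\Z\}
\]
is a fixed lattice. These pairs are counted by $P(L_2,M)$, so \eqref{eq:L1} gives $[L_2:L_1]\le\tau(n)^{2/\kappa}\ll X^\eps$. To each remaining pair attach
\[
\Pi=\Gamma_0+\Z u,\qquad\Gamma=L_2+\Z u=\{x\in\Pi\mid x\cdot v\in\Z\}.
\]
Then $\Gamma+\Gamma_0=\Pi$ and $\Gamma\cap\Gamma_0=L_2$, so $\Pi/\Gamma\cong\Gamma_0/L_2$ is cyclic of fixed order. Vectors of $\Gamma$ of length at most $R$ are orthogonal to $v$, so $\Gamma$ is saturated in $\Pi$. Let $\cF(\Pi)$ be the set of those $\Gamma$ which occur with a given $\Pi$. Then
\[
P(L_1,M)\ll X^\eps\sum_\Pi\sum_{\Gamma\in\cF(\Pi)}\rho(\Gamma)^2\vol\Gamma .
\]
We apply Lemma \ref{lem:pencil} to $L_2\subset\Pi$ and sum its two terms over $\Pi$.

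For the first term, the choice of $\Gamma_0$ gives $\rho^*(\Gamma)\le\rho^*(L_1+\Z u)\le\rho^*(\Gamma_0)$. By Lemma \ref{lem:gon}(c),
\[
\rho(\Gamma)^2\vol\Gamma\ll\rho(\Gamma)\rho(\Gamma_0)\vol\Gamma_0\ll\rho(\Pi)\rho(L_2)\vol\Gamma_0\ll X^\eps k^{-1}\rho(\Pi)\rho^*(L_1).
\]
Lemma \ref{lem:sieve} gives $\sum_\Pi\rho(\Pi)\ll X^\eps\rho(M\cap k^{-1}L_1)$, and clearly $\rho(M\cap k^{-1}L_1)\rho^*(L_1)\le P_k(L,M)$. Since $X^\delta\le k^{\sigma/3}$, the first term contributes $O(X^\eps k^{\sigma/3-1}P_k(L,M))$.

For fixed $e$ the second term contributes
\[
\ll X^\eps e^{3\delta-1}\sum_\Pi\sum_{\Lambda\in\cF(\Pi)_e}\rho^*(\Lambda)\rho(\Pi\cap e^{-1}\Lambda).
\]
The lattice $\Pi\cap e^{-1}\Lambda$ contains a short generator of $\Pi/\Gamma_0$. By Lemma \ref{lem:sieve} it contains $\gg X^{-\eps}\rho(\Pi\cap e^{-1}\Lambda)$ generators $y$ of $\Pi/\Gamma_0$ of length $O(X^\eps)$. Each of them determines both $\Pi$ and $\Lambda$. Indeed $\Pi=\Gamma_0+\Z y$, and $\Lambda=L_2+\Z ey$ because $\Lambda/L_2$ maps isomorphically onto $e(\Pi/\Gamma_0)$. The double sum is therefore
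\[
\ll X^\eps\sum_{y\in M,\ |y|\ll X^\eps}\rho^*(L+\Z ey)\ll X^\eps P_e(L,M).
\]
As $k,e\ge X^\eta$ and $3\delta\le\sigma/2$, the lemma follows from \eqref{eq:L1} on taking $\eps$ small.
\end{proof}

To iterate this we bound $P_e$ by two counts of orthogonal pairs. For a triple $(L,M,n)$ with $nM\subset L$, where $L$ need not lie in $M$, put
\[
T(L,M,n)=nP(L,M)\sqrt{\vol M/\vol L}.
\]
For $d\mid n$ its two \emph{$d$-descendants} are
\[
(L,\ L+dM,\ n/d)\qquad\text{and}\qquad(M\cap d^{-1}L,\ M,\ n/d).
\]
In both, the first lattice lies in the second, and the quotient is isomorphic to $d\cdot(M/(M\cap L))$. Let $T_d'$ and $T_d''$ be their values of $T$.

\begin{lemma}\label{lem:CS}
For $e\mid n$ we have
\[
\frac ne P_e(L,M)\sqrt{\vol M/\vol L}\ll\sum_{e\mid d\mid n}\sqrt{T_d'T_d''}.
\]
\end{lemma}

\begin{proof}
For $a$ modulo $n$ let $t(a)$ be the number of pairs of short vectors $u\in M$, $x\in L+M$ with $x\equiv au\pmod L$. As $a$ runs over the multiples of $e$, the class of $au$ covers $(L+\Z eu)/L$ uniformly. By Lemma \ref{lem:gon}(b),
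\begin{equation}\label{eq:ta}
\frac neP_e(L,M)\sqrt{\vol M/\vol L}\asymp\sqrt{\vol L\vol M}\sum_{a\bmod n,\ e\mid a}t(a).
\end{equation}
Consider the terms with $(a,n)=d$. For $z\in(L+dM)/L$ let $\phi(z)$ count the short $u\in M$ with $du\equiv z$, and let $\psi(z)$ count the short $x\equiv z$. These terms sum to
\[
[\phi,\psi]=\sum_{b\in(\Z/\frac nd\Z)^\times}\sum_z\phi(z)\psi(bz).
\]
This bilinear form is symmetric and positive semidefinite, since averaging over a group is an orthogonal projection. Hence $[\phi,\psi]^2\le[\psi,\psi][\phi,\phi]$. The two factors are at most the complete sums $\sum_at(a)$ of the first and second descendant, respectively. We apply \eqref{eq:ta} with $e=1$ to the descendants, and use $\vol(L+dM)\vol(M\cap d^{-1}L)=\vol L\vol M$.
\end{proof}

For a lattice $K$ let $Z_K(r)$ be the number of pairs $(u,v)\in K^2$ with $u\cdot v=0$ and $|u|,|v|\le r$. The following is our main counting result.

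\begin{lemma}\label{lem:rational}
Let $m\ge3$, let $K$ have rational inner products, and suppose that $[K+K^*:K\cap K^*]\le X$. Write $K/(K\cap K^*)\cong\bigoplus_l\Z/w_l\Z$ with $w_1\mid\dots\mid w_m$. Put
\[
\Delta=w_1\cdots w_m,\qquad c=\frac{w_m}{w_{m-1}},\qquad H(h)=\prod_{l\le m-2}\frac{w_l}{(w_l,h)}.
\]
Then
\[
Z_K(1)\ll X^\eps\frac{\Delta}{w_m}\max_{h\mid w_{m-1}}\Big(\frac{c}{(c,h)H(h)}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a small $\sigma>0$. We may assume that $X$ is large. The lattice $J=K\cap K^*$ is integral, and $\vol J=\Delta\vol K$. Hence $\rho(J)\ll1$ and $\rho(J^*)\ll\vol J\le X^{1/2}$. All lattices below lie between $J$ and $J^*=K+K^*$, so the hypothesis $\rho(M)\le X$ will always hold.

\emph{The initial triple.}
We have $Z_K(1)\ll P(K^*,K)$. For $p\mid c$ a Jordan splitting gives
\begin{equation}\label{eq:jordan}
K_p=K'\perp\Z_py,\qquad v_p(y\cdot y)=-v_p(w_m),\qquad w_{m-1}K'\subset K'^*.
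\end{equation}
If $u,v\in K$ are orthogonal, the product of their $y$-coordinates is thus divisible by $p^{v_p(c)}$. For a factorisation $c=c_1c_2$, let $M$ and $L^*$ consist of the vectors of $K$ whose $y$-coordinates at all $p\mid c$ are divisible by $c_1$ and $c_2$, respectively. For some factorisation we have $P(K^*,K)\le\tau(c)P(L,M)$. Moreover
\begin{equation}\label{eq:group}
M/(M\cap L)\cong(\Z/w_{m-1}\Z)^2\oplus\bigoplus_{l\le m-2}\Z/w_l\Z .
\end{equation}
It suffices to bound
\begin{equation}\label{eq:T0}
T_0=T(L,M,w_{m-1})=w_mc^{-1/2}\vol(K)\,P(L,M).
\end{equation}

\emph{A binary tree.}
By Lemma \ref{lem:CS} with $e=1$, there is a $d\mid w_{m-1}$ with $T_0\le X^\sigma\sqrt{T_d'T_d''}$. We take the two $d$-descendants as the children of the initial triple. Lemma \ref{lem:dichotomy} applies to them and to all their descendants. If its first term dominates at a triple, we call that triple a leaf. Otherwise Lemmas \ref{lem:dichotomy} and \ref{lem:CS} provide a divisor $d\ge X^\eta$ of its modulus with
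\[
T\le d^{2\sigma}\sqrt{T_d'T_d''},
\]
and we take the $d$-descendants as its children. The modulus decreases, so the tree is finite. At a vertex $(L,M,n)$ let $h=w_{m-1}/n$, which is the product of the divisors $d$ used on the way to it.

Walk down from the initial triple, choosing each child with probability $1/2$. Let $\E$ denote the expectation at the leaf which is reached. Since $h\le X$,
\begin{equation}\label{eq:walk}
\log T_0\le\E\log T+3\sigma\log X .
\end{equation}
For $p\mid c$, the lattices $M_p$ and $L_p^*$ at every vertex split along \eqref{eq:jordan}. Write their second components as $p^{\alpha_p}\Z_py$ and $p^{\beta_p}\Z_py$. Initially $\alpha_p+\beta_p=v_p(c)$. Passing to the first descendant adds $v_p(d)$ to $\alpha_p$, and passing to the second adds $v_p(d)$ to $\beta_p$.

\emph{The leaves.}
Let $(L,M,n)$ be a leaf and $L\subset\Lambda\subset M$. The vectors counted by $\rho(\Lambda)$ are orthogonal to those counted by $\rho^*(\Lambda)$, so their sums are distinct. The lattice $L\cap M^*$ is integral because $L\subset M$. Hence
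\[
\rho(\Lambda)\rho^*(\Lambda)\ll\rho(M+L^*)\ll\vol(L\cap M^*)=\frac{\vol J}{[J^*:M+L^*]}.
\]
The index is divisible by $p^{\min(\alpha_p,\beta_p)}$ for each $p\mid c$. By \eqref{eq:group} we have $[M:L]=n^2H(h)$. Therefore
\begin{equation}\label{eq:leaf}
T\ll X^\sigma\Delta\vol(K)\,H(h)^{-1/2}\prod_{p\mid c}p^{-\min(\alpha_p,\beta_p)}.
\end{equation}

Fix $p\mid c$, and let $\alpha^0,\beta^0$ be the initial values of $\alpha_p,\beta_p$. By symmetry assume that $s=\beta^0-\alpha^0\ge0$. Put $i=\alpha_p-\alpha^0$ and $k=v_p(h)$, so that $0\le i\le k$. A step with $v_p(d)=l$ raises $\min(k,s)$ by $\min(l,(s-k)_+)$. With probability $1/2$ it raises $\min(i,s)$ by $\min(l,(s-i)_+)$, which is at least as large. Since $2\alpha^0+s=v_p(c)$, we obtain
\[
\E\min(\alpha_p,\beta_p)\ge\alpha^0+\E\min(i,s)\ge\alpha^0+\tfrac12\E\min(k,s)\ge\tfrac12\E\min(k,v_p(c)).
\]
Together with \eqref{eq:walk} and \eqref{eq:leaf} this gives
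\[
T_0\ll X^{4\sigma}\Delta\vol(K)\max_{h\mid w_{m-1}}\big((c,h)H(h)\big)^{-1/2}.
\]
The lemma follows from \eqref{eq:T0}.
\end{proof}

Finally we show that $Z_K(r)$ is essentially log-convex in $\log r$. The convexity criterion in the proof is closely related to results of Kedlaya and Tynan \cite{KT}.

\begin{lemma}\label{lem:convex}
For every lattice $K$, and all $0<\lambda\le1$ and $0\le\vartheta\le1$, we have
\[
Z_K(\lambda^\vartheta)\ll\lambda^{-\eps}Z_K(\lambda)^\vartheta Z_K(1)^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Let $Z_K(r,r')$ count the orthogonal pairs with $|u|\le r$ and $|v|\le r'$. Applying Lemma \ref{lem:gon}(a) to $K\cap v^\perp$ and summing over $v$ gives
\begin{equation}\label{eq:tropical}
Z_K(r,r')\asymp\max_{0\le s\le m}C_s(r')r^s
\end{equation}
for certain $C_s(r')>0$, with implied constants depending only on $m$. The same holds with the variables exchanged.

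Suppose that the lemma fails for some $\eps$, along a sequence $(K_i,\lambda_i,\vartheta_i)$. Since $Z_K(1)\ll\lambda^{-2m}Z_K(\lambda)$, we have $\lambda_i\to0$. Put
\[
\phi_i(x,y)=\frac{\log Z_{K_i}(\lambda_i^{-x},\lambda_i^{-y})-\log Z_{K_i}(1)}{\log(1/\lambda_i)}.
\]
By \eqref{eq:tropical}, on each horizontal or vertical line $\phi_i$ is uniformly within $o(1)$ of a convex piecewise linear function with slopes in $\{0,1,\dots,m\}$. A subsequence therefore converges locally uniformly to a Lipschitz function $\phi$, whose restrictions to these lines are convex and piecewise linear with slopes in the same set. We show that $\phi$ is convex on $\R^2$. On the segment from $(0,0)$ to $(-1,-1)$ this contradicts the choice of the sequence.

Fix $(x_0,y_0)$. Choose $h>0$ such that $\phi(\cdot,y_0)$ is linear on $[x_0-2h,x_0]$, with slope $s$ say, and put $x_1=x_0-h$. For $y$ near $y_0$, the difference quotients of $\phi(\cdot,y)$ on $[x_1-h,x_1]$ and $[x_1,x_0]$ differ from $s$ by less than $1$. By convexity and integrality of the slopes, $\phi(\cdot,y)$ has derivative $s$ at $x_1$. Let $s'$ be a one-sided derivative of $\phi(x_1,\cdot)$ at $y_0$. For $y$ near $y_0$ we obtain
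\[
\phi(x,y)\ge\phi(x_1,y)+s(x-x_1)\ge\phi(x_0,y_0)+s(x-x_0)+s'(y-y_0).
\]
A continuous function with a local supporting plane at every point is convex.
\end{proof}

\section{A uniform bound for the inner product}

From now on $L=\Z^m$ carries the inner product $x\cdot y=x^TQy$. Thus $[L^*:L]=D$, and $Nq$ is integral on $L^*$. Put $K_d=L+dL^*$, which depends only on $(d,N)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ we write $(G|\gamma)(z)=(cz+a')^{-m/2}G(\gamma z)$. Every coset in $\Gamma_0(N)\backslash\mathrm{SL}_2(\Z)$ has a representative with $c>0$. The following description of the expansions at the cusps is essentially known, compare \cite{Ro,Wa}.

\begin{lemma}\label{lem:cusp}
Let $c>0$. Then $\theta(Q,z)|\gamma=\sum_{x\in L^*}\alpha_\gamma(x)\ee(q(x)z)$, where $\alpha_\gamma(0)$ depends only on $\gamma$ and the genus. The function $\alpha_\gamma$ is supported on a coset of $K_c$ contained in $\frac12K_c$, and there $|\alpha_\gamma|^2=1/[K_c:L]$. If $w\parallel N$, $c=N/w$ and $w\mid(a,a')$, then this coset is $K_c$, and $\alpha_\gamma$ is constant on it.
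\end{lemma}

\begin{proof}
Splitting $L$ into classes modulo $c$ and applying Poisson summation gives
\[
\alpha_\gamma(x)=\frac{\ee(-m/8)}{c^{m/2}\sqrt D}\sum_{v\in L/cL}\ee\Big(\frac{aq(v)+v\cdot x+a'q(x)}c\Big).
\]
For $x=0$ this depends only on the genus. By differencing,
\[
|\alpha_\gamma(x)|^2=\frac1D\sum_{h\in(L\cap cL^*)/cL}\ee\Big(\frac{aq(h)+h\cdot x}c\Big).
\]
The group of summation has order $D/[K_c:L]$. On it, $h\mapsto\ee(aq(h)/c)$ is a character of order at most $2$, and $h\mapsto\ee(h\cdot x/c)$ is trivial exactly when $x\in K_c$. This proves the claims about the support and the absolute value.

The substitution $v\mapsto v-a'l$ shows that $\alpha_\gamma(x+l)=\alpha_\gamma(x)$ for $l\in L$. In the last case of the lemma $N$ divides $ac$ and $a'c$. The first divisibility makes the character $\ee(aq(h)/c)$ trivial. The second gives $\alpha_\gamma(cy)=\alpha_\gamma(0)$ for $y\in L^*$.
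\end{proof}

For $G\in\{f,g\}$ write $G|\gamma=\sum_\xi a_\gamma(\xi)\ee(\xi z)$, where $\xi$ runs over the positive elements of $\frac1N\Z$. Cover $\Gamma_0(N)\backslash\Ha$ by translates of the standard fundamental domain. Replace $\gamma$ by $\gamma\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$, which permutes the cosets, and average over $k$ modulo $N$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_\gamma\sum_{0<\xi\le1}\frac{|a_\gamma(\xi)|^2}{\xi^{m/2-1}}\ll\langle G,G\rangle\ll\sum_\gamma\sum_{\xi>0}\frac{|a_\gamma(\xi)|^2}{\xi^{m/2-1}}\exp(-\pi\xi),
\end{equation}
where $\gamma$ runs over $\Gamma_0(N)\backslash\mathrm{SL}_2(\Z)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat $g$. There are $O(N^{1+\eps}/d)$ cosets with $(c,N)=d$. By Lemma \ref{lem:cusp} and \eqref{eq:parseval}, $\langle g,g\rangle$ is bounded by a constant times
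\[
N^\eps\sum_{d\mid N}\frac N{d[K_d:L]}\sum_{\substack{x,x'\in K_d\\|x|=|x'|>0}}|x|^{2-m}\exp(-|x|^2/4)
\]
plus the same expression for $Q'$. Fix $d$, and put $K=K_d$ and $\lambda=\min(1,\lambda_1(K))$. Then $\lambda\ge N^{-1/2}$ and $Z_K(\lambda)\ll1$. The vectors $x\pm x'$ are orthogonal, so there are $O(Z_K(r))$ pairs with $r\le|x|<2r$. For $r\ge1$ we use $Z_K(r)\ll r^{2m}Z_K(1)$, and for $\lambda\le r\le1$ we use Lemma \ref{lem:convex}. It follows that the contribution of $d$ is
\begin{equation}\label{eq:cuspbound}
\ll N^\eps\frac N{d[K:L]}\big(\lambda^{2-m}+Z_K(1)\big).
\end{equation}

Let $b_1\mid\dots\mid b_m$ be the elementary divisors of $Q$, which are also those of $Q'$. Then $N\in\{b_m,2b_m\}$, and $b_1\mid2$ because $q$ is primitive. As $K_d$ depends only on $(d,b_m)$, we may assume that $d\mid b_m$. Since $K^*=L^*\cap d^{-1}L$, the invariants of Lemma \ref{lem:rational} are $w_l=b_l/(b_l,d^2)$, and that lemma applies with $X=N^m$. Moreover
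\begin{equation}\label{eq:weight}
\lambda^{-2}\le w_m,\qquad\frac N{d[K:L]}\le2\prod_{l<m}\frac{(b_l,d)}{b_l}.
\end{equation}

Let $m=3$. Lemma \ref{lem:rational} gives $\lambda^{-1}+Z_K(1)\ll N^\eps\sqrt{w_2w_3}$, and the product in \eqref{eq:weight} is at most $1/w_2$. Thus \eqref{eq:cuspbound} is
\[
\ll N^\eps\sqrt{w_3/w_2}\le N^\eps\sqrt{b_3/b_2}\ll N^{1+\eps}D^{-1/2}.
\]

Let $m\ge4$. Fix a prime $p$ and $h\mid w_{m-1}$, and put $\mu_l=v_p(w_l)$ and $j=v_p(h)$. Consider the exponent of $p$ in the fraction under the square root in Lemma \ref{lem:rational}. If $j\ge\mu_m-\mu_{m-1}$, it is at most $0$. Otherwise $j\le\mu_m/2$, because $j\le\mu_{m-1}$, and the exponent is at most
\[
\mu_m-\mu_{m-1}-j-\sum_{l=2}^{m-2}(\mu_l-j)=2\mu_m+(m-4)j-\sum_{l\ge2}\mu_l\le\frac m2\mu_m-\sum_{l\ge2}\mu_l .
\]
Since $w_1\mid2$, we conclude that
\[
\lambda^{2-m}+Z_K(1)\ll N^\eps\prod_p\max\big(p^{\mu_1+\dots+\mu_{m-1}},\,p^{(m/2-1)\mu_m}\big).
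\]
Put $\nu_l=v_p(b_l)$ and $k=v_p(d)$, so that $\mu_l=(\nu_l-2k)_+$. The product in \eqref{eq:weight} contributes the exponent $-\sum_{l<m}(\nu_l-k)_+$. For the first entry of the maximum the total exponent is therefore at most $0$. The same holds for the second entry if $2k\ge\nu_m$. If $2k<\nu_m$, its total exponent is at most
\[
\Big(\frac m2-1\Big)(\nu_m-2k)-\sum_{l=2}^{m-1}(\nu_l-k)=\frac m2\nu_m-\sum_{l\ge2}\nu_l .
\]
Hence \eqref{eq:cuspbound} is $\ll N^\eps\prod_pp^{(\frac m2v_p(N)-v_p(D))_+}=N^\eps B(N,D)$.
\end{proof}

\section{Lower bounds and individual forms}

Let $w\parallel N$ and $K=K_{N/w}$. Then $K_p=L_p^*$ for $p\mid w$ and $K_p=L_p$ otherwise, so $[K:L]=D_w$. Locally, and up to a unit, $q_w$ has matrix $NQ^{-1}$ or $Q$. Hence $q_w$ is integral and primitive, its level divides $N$, and its matrix $Q_w$ has determinant $w^mD/D_w^2$. The passage from $L$ to $K$ is local and invertible. It thus gives a bijection between the classes in the genera of $Q$ and $Q_w$ which preserves automorphism groups.

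Choose $\gamma$ as in the last sentence of Lemma \ref{lem:cusp}, which is possible since $(w,N/w)=1$. The matrices $\gamma\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ with $0\le k<w$ represent the $w$ cosets with $(c,N)=N/w$. For each of them the coefficients of $f$ are supported on $\frac1w\Z$, and
\begin{equation}\label{eq:AL}
|a_\gamma(n/w)|^2=D_w^{-1}|r(Q_w,n)-r(\gen Q_w,n)|^2 .
\end{equation}
As in the proof of \cite[Theorem 3]{Wa}, the genus term is negligible. Indeed, \eqref{eq:genus} gives
\begin{equation}\label{eq:eis}
\frac{w^{m/2}}{D_w}\sum_{n\ge1}\frac{r(\gen Q_w,n)^2}{n^{m/2-1}}\exp(-\pi n/w)\ll N^\eps\frac{D_w}D\le N^\eps .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:parseval}, \eqref{eq:AL}, \eqref{eq:eis} and the inequality $|x-y|^2\ge\frac12x^2-y^2$,
\[
\langle f,f\rangle+N^\eps\gg\frac{w^{m/2}}{D_w}\sum_{1\le n\le w}\frac{r(Q_w,n)}{n^{m/2-1}}.
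\]
If $\min q_w\le w$, we keep the term $n=\min q_w$. Otherwise the corresponding term of $S(Q)$ is at most $w/D_w\le2$. This gives the lower bound $S(Q)$. For $w=N$ the right-hand side is at least $ND^{-1}(\rho(L^*)-1)$. Since $\rho(L^*)\gg\sqrt D$ and $N\le2D$, this gives the lower bound $ND^{-1/2}$.

For the second assertion put $N=4a_m$ and $D=2^ma_1\cdots a_m$, and choose $w\parallel N$ with $w^{m/2}/D_w=B(N,D)$. Let
\[
q(x)=\sum_{l=1}^mc_lx_l^2,\qquad c_l=(a_l,w)\,(a_{m+1-l},N/w).
\]
At each prime the valuations of the $c_l$ are a permutation of those of the $a_l$. So $q$ is primitive and has the required elementary divisors, with level $N$ and determinant $D$. We have $c_m=(a_m,w)\ge w/4$. The vector $x=(0,\dots,0,1/c_m)$ lies in $L^*\cap w^{-1}L=K_{N/w}$, and $q_w(x)=w/c_m\le4$. Hence $S(Q)\asymp B(N,D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqfree}]
As $N$ is squarefree, \eqref{eq:AL} describes all cosets. By \eqref{eq:parseval} and \eqref{eq:eis}, and the argument leading to \eqref{eq:cuspbound},
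\[
\langle f,f\rangle\ll N^\eps+N^\eps\sum_{w\mid N}\frac w{D_w}\Big(\Big(\frac w{\min q_w}\Big)^{m/2-1}+Z_{K_{N/w}}(1)\Big).
\]
For $K=K_{N/w}$ we have $w_l=(b_l,w)$. Thus $\Delta=D_w$ and $w_m\ge w/2$, and $w_m/w_{m-1}$ divides $E$. Lemma \ref{lem:rational} gives $Z_K(1)\ll N^\eps E^{1/2}D_w/w$, which proves the upper bound. If $D$ is squarefull, then $E=1$. If $D$ is cubefree, then $E^{1/2}\le ND^{-1/2}$. In both cases Theorem \ref{thm:lower} supplies the matching lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~Alsetri and X.~Shao, \emph{Burgess-type character sum estimates over generalized arithmetic progressions of rank $2$}, arXiv:2509.07765.

\bibitem{Bl}
V.~Blomer, \emph{Uniform bounds for Fourier coefficients of theta-series with arithmetic applications}, Acta Arith. \textbf{114} (2004), 1--21.

\bibitem{Ca}
J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

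\bibitem{Fo}
O.~M. Fomenko, \emph{Estimates of Petersson's inner squares of cusp forms and arithmetic applications}, J. Soviet Math. \textbf{53} (1991), 323--338.

\bibitem{KT}
K.~S. Kedlaya and P.~Tynan, \emph{Detecting integral polyhedral functions}, arXiv:0811.3241.

\bibitem{Ke}
B.~Kerr, \emph{Some multiplicative equations in finite fields}, arXiv:1903.08841.

\bibitem{KNS}
I.~Khayutin, P.~D. Nelson and R.~S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem II}, arXiv:2207.12351.

\bibitem{Ko}
S.~V. Konyagin, \emph{Estimates of character sums in finite fields}, Math. Notes \textbf{88} (2010), 503--515.

\bibitem{Ro}
J.~Rouse, \emph{Integers represented by positive-definite quadratic forms and Petersson inner products}, Acta Arith. \textbf{187} (2019), 81--100.

\bibitem{RT}
J.~Rouse and K.~Thompson, \emph{Quaternary quadratic forms with prime discriminant}, Acta Arith. \textbf{209} (2023), 191--217.

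\bibitem{SP}
R.~Schulze-Pillot, \emph{On explicit versions of Tartakovski's theorem}, Arch. Math. \textbf{77} (2001), 129--137.

\bibitem{Wa}
F.~Waibel, \emph{Uniform bounds for norms of theta series and arithmetic applications}, arXiv:2012.04311.

\end{thebibliography}

\end{document}
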